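\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{invariant}{Invariant}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\FOp}{\mathsf{FO}[\oplus]}
\newcommand{\DynFO}{\mathsf{DynFO}}
\newcommand{\DynFOar}{\mathsf{DynFO}(\le,+,\times)}
\newcommand{\DynFOpar}{\mathsf{DynFO}[\oplus](\le,+,\times)}
\newcommand{\Dist}{\mathsf{Distance}}
\newcommand{\Search}{\mathsf{MinWtBMMSearch}}
\newcommand{\Size}{\mathsf{BMMSize}}
\DeclareMathOperator{\adj}{adj}

\title{Dynamic Meta-theorems for Distance and Matching\\ via the Matching Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

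\begin{document}
\maketitle

\begin{abstract}
Datta, Gupta, Jain, Mukherjee, Sharma and Tewari proved that distances and minimum weight bipartite maximum matchings can be maintained in $\DynFOpar$ under polylogarithmically many edge changes, on every graph class with non-zero circulation weights in $\NC$. We give a shorter proof that treats both problems by one algorithm. Over $\F_2[x]$, the generating polynomial of all matchings of a graph is a determinant that never vanishes, and its degree is all the algorithm needs. No matrix inverse is maintained, no power series is approximated, and paths need no isolation scheme of their own.

We also reprove their second meta-theorem, which places the size of a bipartite maximum matching in $\DynFOar$ under $O(\frac{\log n}{\log\log n})$ changes on the same classes. Our proof does not need an algorithm for maintaining the rank of an arbitrary matrix.
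\end{abstract}

\section{Introduction}

When a large graph changes a little, one would like to repair the answer to a query instead of computing it afresh. Dynamic complexity, due to Patnaik and Immerman~\cite{PI} and to Dong, Su and Topor~\cite{DST}, asks when the repair can be done by first-order formulas with the help of stored relations. The resulting class is $\DynFO$. With built-in arithmetic, such formulas are the same as uniform constant-depth circuits of polynomial size~\cite{BIS}.

Reachability is in $\DynFO$~\cite{DKMSZ}, and with arithmetic it stays there when $O(\frac{\log n}{\log\log n})$ edges change at once~\cite{DMVZ}. If parity quantifiers are allowed, polylogarithmically many changes can be handled on every class of graphs for which \emph{non-zero circulation weights} are computable in $\NC$~\cite{DKMTVZ}. Planar graphs~\cite{TV} and graphs of bounded treewidth~\cite{DKMTVZ} are examples. Datta, Gupta, Jain, Mukherjee, Sharma and Tewari~\cite{DGJMST} carried this result over to shortest paths and to finding a minimum weight maximum matching in a bipartite graph.

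\begin{theorem}[\cite{DGJMST}]\label{thm:main}
Let $\mathcal C$ be a class of graphs with non-zero circulation weights computable in $\NC$. On $\mathcal C$, both $\Dist$ (with a shortest path as witness) and $\Search$ are in $\DynFOpar$ under $\log^{O(1)}n$ edge changes per step.
\end{theorem}

They also showed that parity can be dropped if the changes are smaller and only the size of the matching is wanted.

\begin{theorem}[\cite{DGJMST}]\label{thm:size}
On every such class, $\Size$ is in $\DynFOar$ under $O(\frac{\log n}{\log\log n})$ edge changes per step.
\end{theorem}

We give simpler proofs of both theorems. We know of no earlier proofs other than those of~\cite{DGJMST}. Later work on batch changes allows updates of depth $O(\log\log n)$~\cite{DKMTVZ24}. Bipartite matching is now known to be in $\NC$~\cite{CGGRT,KS}, but in that algorithm a single edge controls a matrix block of polynomial size, so it does not directly give constant-depth updates. We make no use of it.

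\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{6.1cm}|p{5.2cm}|}
\hline
Task & In \cite{DGJMST} & Here\\
\hline
Isolation & one scheme for matchings, and another for paths from \cite{DKMTVZ} & one lemma\\
\hline
Encoding matchings & generalized perfect matchings, using pendant vertices and loops & $\det(I+A)$ over $\F_2[x]$\\
\hline
Update in Theorem~\ref{thm:main} & inverse and determinant over truncated power series & degree of one small determinant\\
\hline
Distance & a second dynamic algorithm & an instance of the first\\
\hline
Theorem~\ref{thm:size} & rank maintenance, by repairing a basis in four stages & the known inverse update, applied to one explicit matrix\\
\hline
\end{tabular}
\caption{Ingredients of the original proofs (arXiv version) and of ours.}
\end{table}

\paragraph{Main Technical Contributions}
(1) \emph{Working with all matchings at once.} We maximize weight over matchings of every size. Their generating polynomial over $\F_2$ is $\det(I+A)$, which is non-zero because of the empty matching. After a change, an exact polynomial identity gives its new degree from precomputed data. Degrees alone yield the optimum and a witness, for paths as well as for matchings.

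(2) \emph{A short isolation argument.} Like~\cite{DGJMST}, we weight the inserted edges in rounds, following Fenner, Gurjar and Thierauf~\cite{FGT}. The scheme is theirs, and only the analysis is shortened. Vertex potentials make the weight of a walk depend on its ends alone, so we can count walks by their ends and their middle, as is done for paths in~\cite{KT,MP}.

(3) \emph{Avoiding general rank maintenance.} Sankowski~\cite{San} reduces dynamic rank to dynamic inverse by bordering with random matrices. We observe that once a maximum matching is isolated, a fixed Fourier matrix can replace them.

\paragraph{Organization}
Section~\ref{sec:prelims} lists the tools we use, none of which is taken from~\cite{DGJMST}. Section~\ref{sec:iso} proves the isolation lemma. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:search} and~\ref{sec:dist}, and Theorem~\ref{thm:size} in Section~\ref{sec:size}. Section~\ref{sec:concl} concludes.

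\section{Preliminaries and Notations}\label{sec:prelims}

\paragraph{Dynamic Complexity}
The input is a graph on $[n]=\{1,\dots,n\}$ that initially has no edges. In each step at most $k=k(n)$ edges are inserted or deleted, and the resulting graph is promised to lie in $\mathcal C$. A dynamic program updates its auxiliary relations, one of which holds the answer, by fixed formulas. We write $\FO$ for first-order logic with $\le,+,\times$, and $\FOp$ for its extension by parity quantifiers. Programs with such updates define $\DynFOar$ and $\DynFOpar$. We assume that $n$ is large, since finitely many sizes can be hard-wired.

Edges carry polynomially bounded integer \emph{costs} $c(e)$; we reserve the word \emph{weight} for functions that we construct. For a bipartite graph, $\Search$ asks for a cheapest matching among those of maximum size, and $\Size$ asks for that size $\nu(G)$. For a directed graph without negative cycles, $\Dist$ asks for a cheapest $s$--$t$ path and its cost, for all $s,t$ for which there is a path. Loops are ignored.

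We use the muddling technique of~\cite{DMSVZ,DKMTVZ} in the following form.

\begin{lemma}[Muddling]\label{lem:muddle}
Fix an $\NC$ preprocessing whose output on the edgeless graph is $\FO$-definable. Suppose that for every polylogarithmic $L$ some program solves a problem for $L$ steps when started from the preprocessed data of any graph $G_0$ that is edgeless or in $\mathcal C$. Then the problem can be maintained indefinitely, with the same logic and the same size of changes.
\end{lemma}
\begin{proof}
An $\NC$ computation consists of $D=\log^{O(1)}n$ iterations of an $\FO$ formula~\cite[Theorem~5.22]{Imm}. Take $L=2D$. At each step start a thread that preprocesses the current graph for $D$ steps while recording the changes. It then handles two changes per step for $D$ steps, after which it has caught up and supplies the answer. The $O(D)$ live threads run side by side. During the first $2D$ steps, the answers come from a thread started from the edgeless graph, whose data are available at once.
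\end{proof}

\paragraph{Weights and Circulation}
\emph{Non-zero circulation weights} are polynomially bounded integers $z(u,v)=-z(v,u)$ on the edges of the underlying undirected graph whose sum around every simple cycle, of length at least three, is non-zero. Fix a polynomial $R\ge n$ that bounds all $|c(e)|$ and $|z(u,v)|$, and put $K=10R^2$.

A \emph{weighted graph} $(H,w)$ is undirected and has positive, polynomially bounded integer weights. A matching is \emph{optimal} if it has maximum weight among matchings of all sizes.

\begin{fact}[Egerv\'ary \cite{Eg}]\label{fact:dual}
In a weighted bipartite graph there are numbers $y_v\ge0$, summing to the optimal weight, with $y_u+y_v\ge w(uv)$ for all edges $uv$. Consequently $w(uv)=y_u+y_v$ on every edge of every optimal matching.
\end{fact}

\paragraph{Arithmetic and Determinants}
Sums and products of polylogarithmically many $O(\log n)$-bit numbers are in $\FO$, and so is $a^b\bmod p$ for such numbers~\cite{HAB}. In particular, a set of polylogarithmic size can be numbered in $\FO$. All our polynomials have degree $n^{O(1)}$ and are given by their coefficients. Products of polylogarithmically many polynomials over $\F_2$ are in $\FOp$~\cite{HV}. (The result is stated there modulo $x^{2\cdot3^l}+x^{3^l}+1$; take $l$ so large that no reduction occurs.)

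Over any commutative ring, an $s\times s$ determinant is an entry of an explicit product of $s^{O(1)}$ matrices of dimension $s^{O(1)}$, each of whose entries is $0$, $\pm1$ or an entry of the input~\cite{MV}. So determinants and adjugates over $\F_2[x]$ and over prime fields are in $\NC$. We also get the following lemma, which is implicit in~\cite{DKMTVZ}.

\begin{lemma}\label{lem:smalldet}
Determinants of polylogarithmic dimension over $\F_2[x]$ are in $\FOp$.
\end{lemma}
\begin{proof}
We must multiply polylogarithmically many matrices of polylogarithmic dimension. An entry of a product of $b=\lceil\sqrt{\log n}\,\rceil$ of them is a sum of $(\log n)^{O(b)}\le n$ products of $b$ polynomials, so it is in $\FOp$. A constant number of rounds of multiplying in groups of $b$ completes the product.
\end{proof}

\section{Isolation by weighting few edges}\label{sec:iso}

Circulation weights of an earlier graph will break all ties that do not involve a changed edge. We give this situation a name.

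\begin{definition}
Let $N$ be a set of vertex pairs. A weighted bipartite graph is \emph{$N$-isolated} if all its optimal matchings cover the same vertices, and no two of them contain the same edges of $N$.
\end{definition}

When $N=\{e_1,e_2,\dots\}$ has at most $m$ elements, we regard a function $h$ on $[m]$ as the edge function with value $h(j)$ on $e_j$ and $0$ outside $N$.

\begin{lemma}\label{lem:iso}
Let $m=\log^{O(1)}n$. There is an $\FO$-definable family of at most $n$ functions $h_\sigma\colon[m]\to\mathbb Z_{\ge0}$, each with sum less than $n$, with the following property. If $|N|\le m$ and $(H,w)$ is $N$-isolated, then $(H,nw+h_\sigma)$ has a unique optimal matching for some seed $\sigma$. Moreover, any $m$ such graphs have a common such seed.
\end{lemma}
\begin{proof}
Let $\ell$ be least with $2^\ell>m$, let $q$ be the least prime above $(2m)^8$, and let $B=mq$. For $a\in\F_q$ put $g_a(j)=a^j\bmod q$; the sum of $g_a$ is less than $B$. For $\sigma=(a_1,\dots,a_\ell)\in\F_q^\ell$ put
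\[
h_\sigma=B^{\ell-1}g_{a_1}+B^{\ell-2}g_{a_2}+\dots+g_{a_\ell}.
\]
There are at most $B^\ell$ seeds, the sum of $h_\sigma$ is less than $B^\ell$, and $B^\ell=2^{O((\log\log n)^2)}\le n$.

Let $w_0=w$ and $w_{i+1}=Bw_i+g_{a_{i+1}}$, and let $H_i$ be the union of the $w_i$-optimal matchings. Every $w_{i+1}$-optimal matching is $w_i$-optimal, so $H_{i+1}\subseteq H_i$. The weights $w_\ell=B^\ell w+h_\sigma$ and $nw+h_\sigma$ have the same optimal matchings, since both compare first by $w$ and then by $h_\sigma$.

Give a step of a walk the sign $+$ if it goes from the left side of $H$ to the right, and $-$ otherwise. The \emph{trace} of the walk is the vector $\tau\in\mathbb Z^m$ in which $\tau_j$ is the signed number of steps along $e_j$. Call the ends of the pairs in $N$ \emph{terminals}. An \emph{$i$-walk} is a walk from a terminal to a terminal with fewer than $2^i$ steps along $N$. We choose $a_1,\dots,a_\ell$ in turn so that the following holds.

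\begin{invariant}
The trace of an $i$-walk in $H_i$ is determined by its first and last vertex.
\end{invariant}

For $i=0$ all traces are zero. Assume the invariant for some $i<\ell$. An $(i+1)$-walk in $H_i$ either avoids $N$, or consists of an $i$-walk, one step along $N$, and another $i$-walk. Its two ends and this middle step determine its trace, so at most $(2m)^3+1$ traces occur. For two different such traces, the polynomial $\sum_j(\tau_j-\tau'_j)X^j$ has coefficients of absolute value below $4m<q$, so it has at most $m$ roots in $\F_q$. Even over $m$ graphs this gives at most $m^2(2m)^6<q$ roots. Let $a=a_{i+1}$ be none of them. Then $(i+1)$-walks in $H_i$ with different traces have different signed $g_a$-sums.

By Fact~\ref{fact:dual}, the signed sums of $w_i$ and of $w_{i+1}$ along a walk in $H_{i+1}$ telescope, and so depend only on its first and last vertex. The same is then true of $g_a=w_{i+1}-Bw_i$. This proves the invariant for $i+1$.

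Suppose there were two $w_\ell$-optimal matchings. Both are $w$-optimal and $(H,w)$ is $N$-isolated, so their symmetric difference contains a cycle through an edge of $N$. This cycle is a closed $\ell$-walk in $H_\ell$ with non-zero trace. The empty walk at the same terminal has trace zero, which contradicts the invariant.
\end{proof}

\section{Minimum Weight Matching Search in $\DynFOpar$}\label{sec:search}

For a weighted graph $\Gamma$ with weights $w$, let $A_\Gamma$ be the symmetric matrix with entry $x^{w(uv)}$ for each edge $uv$ and zeros elsewhere. Over $\F_2[x]$ we have the well-known identity (see, e.g., \cite{GMT})
\begin{equation}\label{eq:matchpoly}
\det(I+A_\Gamma)=\sum_{M\text{ a matching of }\Gamma}x^{2w(M)} .
\end{equation}
Indeed, a permutation and its inverse contribute the same term, so only involutions survive. The constant term of this polynomial is $1$. Let $\delta(\Gamma)$ be half its degree. Then $\delta(\Gamma)$ is always the weight of some matching, and it is the optimal weight if the optimal matching is unique.

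\begin{proposition}\label{prop:core}
A weighted graph $(H_0,w_0)$ on $[n]$ can be preprocessed in $\NC$ so that the following task is in $\FOp$ for every polylogarithmic $m$. Given a set $N$ of at most $m$ pairs and an $N$-isolated graph $(H,w)$ that coincides with $(H_0,w_0)$ outside $N$, find an optimal matching of $(H,w)$ and its weight.

The preprocessing is in $\FO$ if $H_0$ is edgeless, or is a perfect matching with equal weights.
\end{proposition}
\begin{proof}
\emph{Preprocessing.} Let $T=I+A_{(H_0,nw_0)}$. Store $d=\det T\neq0$ and $C=\adj T=d\,T^{-1}$. If $H_0$ is edgeless, then $d=1$ and $C=I$. If it is a perfect matching whose edges all have the entry $\xi$, then $d=(1+\xi^2)^{n/2}$ and $C=(1+\xi^2)^{n/2-1}T$. These are in $\FO$, because $\binom ab$ is odd exactly when every $1$-bit of $b$ is a $1$-bit of $a$.

\emph{Degrees.} Let $H_\sigma=(H,nw+h_\sigma)$ as in Lemma~\ref{lem:iso}. Let $\Gamma$ be $H_\sigma$, or $H_\sigma-e$ for an edge $e$. Then $I+A_\Gamma=T+\Delta$, where $\Delta$ vanishes outside $S\times S$ for a set $S$ of at most $2m+2$ vertices. We have $T+\Delta=(I+\Delta T^{-1})T$, and the rows of $I+\Delta T^{-1}$ outside $S$ are those of $I$. This gives a form of the matrix determinant lemma:
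\[
d^{\,|S|}\cdot\det(I+A_\Gamma)=d\cdot\det\bigl(dI+\Delta_{S,S}\,C_{S,S}\bigr).
\]
Lemma~\ref{lem:smalldet} computes the determinant on the right, and comparing degrees gives $\delta(\Gamma)$. We do this for all $\sigma$ and $e$ in parallel.

\emph{The weight.} Each number $\lfloor\delta(H_\sigma)/n\rfloor$ is the $w$-weight of a matching of $H$. For the seed given by Lemma~\ref{lem:iso} it is the optimal weight $W$. Hence $W=\max_\sigma\lfloor\delta(H_\sigma)/n\rfloor$.

\emph{The matching.} Put $M_\sigma=\{e:\delta(H_\sigma-e)\ne\delta(H_\sigma)\}$. Output $M_\sigma$ for the least $\sigma$ such that $\lfloor\delta(H_\sigma)/n\rfloor=W$ and $M_\sigma$ is a matching. The seed of Lemma~\ref{lem:iso} passes this test, since for it $M_\sigma$ is the unique optimal matching of $H_\sigma$.

It remains to show that $M_\sigma$ is $w$-optimal for every $\sigma$ that passes. Let $U$ be the vertex set covered by the $w$-optimal matchings. All matchings of weight at least $\delta(H_\sigma)$ in $H_\sigma$ are $w$-optimal. Deleting an edge that lies in none of them does not change the degree of~\eqref{eq:matchpoly}, so every edge of $M_\sigma$ lies in a $w$-optimal matching. Next let $v\in U$. The matchings of weight exactly $\delta(H_\sigma)$ are odd in number and all cover $v$, so some edge at $v$ lies in an odd number of them. Deleting it removes the leading term, so it belongs to $M_\sigma$. Thus $M_\sigma$ covers exactly $U$, and Fact~\ref{fact:dual} gives $w(M_\sigma)=\sum_{v\in U}y_v=W$.
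\end{proof}

We now bring in the circulation. Let $G_0$ be a graph with a fixed bipartition and non-zero circulation weights $z$. Put $z(uv)=z(u,v)$ if $uv$ is an edge of $G_0$ with $u$ on the left, and $z(uv)=0$ if it is not an edge of $G_0$. Give the edges of any bipartite graph $G$ on $[n]$ the weights
\begin{equation}\label{eq:weights}
w(uv)=K^3-K^2c(uv)+K(u+v)+z(uv).
\end{equation}
Breaking ties by vertex numbers is an idea from~\cite{DKKM}, where they are placed on pendant edges.

\begin{lemma}\label{lem:weights}
The optimal matchings of $(G,w)$ are cheapest maximum matchings of $G$. If $N$ contains all edges of $G$ that are not in $G_0$, then $(G,w)$ is $N$-isolated.
\end{lemma}
\begin{proof}
The coefficients of $K^3,K^2,K,1$ in $w(M)$ are $|M|$, $-c(M)$, the sum of the covered vertices, and $z(M)$. Each varies by at most $R^2=K/10$ over all matchings, so $w$ compares these four quantities lexicographically. This proves the first claim.

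Let $M,M'$ be optimal and let $Q$ be a component of $M\triangle M'$. The matchings $M\triangle Q$ and $M'\triangle Q$ have total weight $w(M)+w(M')$, so both are optimal. Hence $M$ and $M\triangle Q$ agree in all four quantities. If $Q$ were a path with ends $a\neq b$, the third would differ by $\pm a\pm b\ne0$. If $Q$ were a cycle of $G_0$, the fourth would differ by its circulation, which is non-zero. So every component is a cycle through an edge of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for matching]
Given $G_0$, compute in $\NC$ a bipartition, the weights $z$, and the data of Proposition~\ref{prop:core} for the weights~\eqref{eq:weights}. During the next $L$ steps, the current graph $G$ differs from $G_0$, in edges or costs, on a set $N$ of at most $kL=\log^{O(1)}n$ pairs. By Lemma~\ref{lem:weights}, Proposition~\ref{prop:core} applies and returns a cheapest maximum matching of $G$. Lemma~\ref{lem:muddle} completes the proof.
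\end{proof}

\section{Distance in $\DynFOpar$}\label{sec:dist}

We apply Proposition~\ref{prop:core} through the classical reduction from shortest paths to assignment~\cite{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for distance]
Let $z$ be non-zero circulation weights of the directed graph $G_0$, extended by zero to all other pairs. Let $G$ be the graph at most $L$ steps later. Define the \emph{length} of an arc by
\[
\lambda(u,v)=K^2c(u,v)+K+z(u,v).
\]
Every non-empty set $P$ of at most $n$ arcs satisfies $0<\lambda(P)-K^2c(P)<K^2$ and $|\lambda(P)|<K^3$. So every directed cycle has positive length, and a shortest path $P$ is also a cheapest one, of cost $\lfloor\lambda(P)/K^2\rfloor$.

The \emph{split graph} of $G$ has vertices $v^+,v^-$ for $v\in[n]$, an edge $v^+v^-$ of weight $K^4$ for each $v$, and an edge $u^+v^-$ of weight $K^4-\lambda(u,v)$ for each arc $(u,v)$. We preprocess the split graph $H_0$ of $G_0$ by Proposition~\ref{prop:core}, with $2n$ in place of $n$. If $G_0$ is edgeless, then $H_0$ is a perfect matching with equal weights.

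We treat all pairs $s\ne t$ in parallel. Add to $G$ the arc $(t,s)$ with length $-K^3$, replacing any existing arc $(t,s)$, and let $H$ be the split graph of the result. It coincides with $H_0$ outside the set $N$ of at most $kL+1$ pairs that come from $(t,s)$ and from the changed arcs.

A matching of $H$ that is not perfect weighs at most $(n-1)K^4+2K^3<nK^4$. The perfect matchings correspond to the collections of vertex-disjoint directed cycles, and weigh $nK^4$ minus the total length of the cycles. Cycles through $(t,s)$ have negative length and all others have positive length. So if $s$ does not reach $t$, the empty collection is the only optimum. Otherwise each optimum is a single cycle, formed by $(t,s)$ and a shortest $s$--$t$ path $P$, and weighs $nK^4+K^3-\lambda(P)$. An optimal matching and its weight therefore give the arcs of a cheapest path and its cost.

It remains to check that $H$ is $N$-isolated. All optimal matchings are perfect. Suppose that two different shortest $s$--$t$ paths use the same changed arcs. As cycles of $G$ have positive length, the paths visit their common vertices in the same order. Between some two consecutive common vertices they have different segments $P'$ and $Q'$, and $\lambda(P')=\lambda(Q')$. Each arc of these segments lies on only one of the paths, so it is unchanged. Thus $P'$ followed by the reverse of $Q'$ is a simple cycle in the graph underlying $G_0$. Its circulation $z(P')-z(Q')$ is divisible by $K$ and has absolute value at most $nR<K$. So it is zero, a contradiction.

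Proposition~\ref{prop:core} and Lemma~\ref{lem:muddle} now complete the proof.
\end{proof}

\section{Maximum Matching Size in $\DynFOar$}\label{sec:size}

In this section $k=O(\frac{\log n}{\log\log n})$ and all costs are zero. We need one more tool, the Sherman--Morrison--Woodbury update over a small prime field.

\begin{fact}[{\cite[Section~4.1]{DMVZ}}]\label{fact:inverse}
Let $p=n^{O(1)}$ be prime. Given the inverse of a matrix over $\F_p$ of dimension $n^{O(1)}$ and a change of $O(\frac{\log n}{\log\log n})$ entries, one can decide in $\FO$ whether the new matrix is invertible and, if so, compute its inverse.
\end{fact}

(It is stated there for dimension $n$ and $\frac{\log n}{\log\log n}$ changed rows and columns. Replace $n$ by a power of $n$ to get the form above.)

Give the edges the weights $nw+h_\sigma$, with $w$ from~\eqref{eq:weights}, and let $\Omega$ be a polynomial bound on them. Let $p$ be the least prime above $n^2\Omega$ and put $r=p-1$. Pad the graph with isolated vertices to the vertex set $[r]$, and read $A_G=A_G(x)$ over $\F_p$. The Fourier matrix $F=(u^i)_{u,i\in[r]}$ has the inverse $(-u^{-i})_{i,u\in[r]}$, and both are $\FO$-definable. For $0\le j\le r$, let $J_j$ be the diagonal matrix with $j$ ones followed by zeros, and put $P_j=FJ_jF^{-1}$. This matrix has rank $j$. Its principal minors of order $j$ are non-zero, since each is a non-zero multiple of a product of two Vandermonde determinants.

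\begin{lemma}\label{lem:border}
Let $G$ be a weighted bipartite graph and $\nu=\nu(G)$. The polynomial $\det(A_G+P_j)$ is zero for $j<r-2\nu$. It is non-zero for $j=r-2\nu$ if $G$ has a unique heaviest maximum matching $M$.
\end{lemma}
\begin{proof}
A non-zero term of a minor of $A_G$ consists of two matchings, one from the rows of left vertices and one from the rows of right vertices. Its degree is their total weight. So $A_G$ has rank at most $2\nu$, which gives the first claim.

For $j=r-2\nu$, expand $\det(A_G+P_j)$ as the signed sum of the minors of $A_G$ times the complementary minors of $P_j$. By the two rank bounds, only minors of $A_G$ of order $2\nu$ contribute, and their terms are pairs of maximum matchings. The pair $(M,M)$ alone has the largest degree. It occurs once, in a principal minor, so up to sign its coefficient is a principal minor of $P_j$ of order $j$.
\end{proof}

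\begin{proof}[Proof of Theorem~\ref{thm:size}]
By Lemma~\ref{lem:muddle} it suffices to handle a sequence $G_0,\dots,G_L$ after preprocessing $G_0$. The preprocessing begins by computing a bipartition and $z$. Let $N$ consist of the edges outside $G_0$ that occur in the sequence. Number them in order of first insertion, breaking ties lexicographically, so that the weight of an edge is known when it appears. By Lemmas~\ref{lem:weights} and~\ref{lem:iso} with $m=kL+1$, some seed $\sigma$ gives every $G_t$ a unique heaviest maximum matching. Put $j_t=r-2\nu(G_t)$. For this seed, the $L+1\le n$ polynomials $\det(A_{G_t}+P_{j_t})$ are non-zero and have degree at most $n\Omega$. So some $\alpha\in\F_p$ is a root of none of them. Call this pair $(\sigma,\alpha)$ \emph{good}.

We run one copy of the following program for each pair $(\sigma,\alpha)$. The copy stores a number $j$ and the inverse of the bordered matrix (cf.~\cite{San})
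\[
Z_j=\begin{pmatrix}A_G(\alpha)&F&0\\ F^{-1}&0&I\\ 0&I&J_j\end{pmatrix}
\]
for the current graph $G$. The kernel of $Z_j$ consists of the vectors $(v,\,J_jF^{-1}v,\,-F^{-1}v)$ with $(A_G(\alpha)+P_j)v=0$. So $Z_j$ is invertible exactly when $A_G(\alpha)+P_j$ is.

The preprocessing finds the least $j$ for which $Z_j$ is invertible, and the inverse. For the edgeless graph these are $\FO$-definable:
\[
j=r,\qquad Z_r^{-1}=\begin{pmatrix}I&F&-F\\ F^{-1}&0&0\\ -F^{-1}&0&I\end{pmatrix}.
\]
After a change, the copy tries all $j'\in\{0,\dots,r\}$ with $|j'-j|\le2k$ in parallel. Each new matrix differs from the old one in at most $4k$ entries. By Fact~\ref{fact:inverse}, the copy can move in $\FO$ to the least $j'$ whose matrix is invertible. A copy that finds no invertible matrix, here or in the preprocessing, is discarded.

By Lemma~\ref{lem:border}, every surviving copy has $j\ge j_t$ at time $t$. Since $|j_{t+1}-j_t|\le2k$, induction shows that the good copy survives with $j=j_t$. Hence $\nu(G_t)=(r-j)/2$ for the least $j$ held by a surviving copy.
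\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} follows from one isolation lemma and the degree of one polynomial. Theorem~\ref{thm:size} follows from the same lemma and one bordered matrix. The general rank theorem of~\cite{DGJMST} is neither used nor reproved here. The circulation serves only to make the current graph $N$-isolated for a small set $N$. Any $\NC$ preprocessing with that effect on arbitrary graphs would remove the restriction on the graph class.

\end{document}
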